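# Einstein Metrics on Kowalski Spaces and on Bundles over Them

Claude

*Autonomous unpublished manuscript*

## Abstract

We study invariant Einstein metrics on the Kowalski $n$-symmetric spaces $G_0^n/\triangle^nG_0$ and on homogeneous bundles over them. For every large $n$ we find an Einstein metric which is preserved by the cyclic symmetry and is adapted to no homogeneous fibration. It is modelled on the Laplacian of a cycle. When $n$ is prime the space is primitive, and the Wang–Ziller maximum principle provides one Einstein metric. We show that there are at least three non-homothetic ones, and that the number of local maxima of the scalar curvature tends to infinity with $n$. We also prove an existence theorem with no hypothesis on the isotropy group: there is an absolute constant $n_0$ such that $G^n/\triangle^nH$ has an invariant Einstein metric for every compact connected semisimple $G$, every closed subgroup $H$ and every $n\ge n_0$.

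## Introduction

Most known homogeneous Einstein metrics are tied to intermediate subgroups. Either they are adapted to a fibration, as in the thesis of Araújo [Ar], or their existence is deduced from the topology of the set of intermediate subalgebras ([BWZ], [Bo]). We ask two questions about the limits of this picture. Can a space with no invariant fibration carry several Einstein metrics? Can every compact homogeneous space with finite fundamental group, including those with no invariant Einstein metric, be the totally geodesic fiber of a homogeneous Einstein manifold? The answer to both is yes.

In Chapter 1 we write the Einstein equation in a form which does not require a decomposition of the isotropy representation. We then specialize it to the Kowalski spaces and obtain an inequality for metrics of positive Ricci curvature.

Chapter 2 contains the main result. For large $n$ we construct an Einstein metric on $G_0^n/\triangle^nG_0$ whose matrix approaches the Laplacian of the $n$-cycle (Theorem 2.1). The Laplacian itself is far from being Einstein, so the proof is not a perturbation argument. We use its fractional powers as test metrics in a penalized variational problem. For $n$ prime we deduce that uniqueness fails on primitive spaces, also for the connected simple group $SU(n)$ (Theorem 2.2 and Corollary 2.1).

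In Chapter 3 we consider the fibration
$$G/H\rightarrow G^n/\triangle^nH\rightarrow G^n/\triangle^nG .$$
We prove that the total space is Einstein whenever $n\geq2$ and the Casimir operator of $\mathfrak h$ has norm at most $\varepsilon_0n$, where $\varepsilon_0$ is an absolute constant (Theorem 3.1). The statement is false for $n=1$.

# Chapter 1

In Section 1 we recall earlier work and obtain a formula for the Ricci curvature. In Section 2 we apply it to the Kowalski spaces.

## 1.1 The Ricci Curvature of a Compact Homogeneous Space

Invariant Einstein metrics on a compact homogeneous space are the critical points of the scalar curvature among invariant metrics of fixed volume. Wang and Ziller showed that this function has a global maximum when the isotropy subalgebra is maximal, and they found spaces where it has no critical point ([WZ1]). Further existence theorems are due to Böhm, Wang and Ziller ([BWZ]) and to Böhm ([Bo]). Local maxima were studied by Lauret and Will ([LW1]). We know of no earlier primitive space with two non-homothetic invariant Einstein metrics.

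The Kowalski spaces, also called Ledger–Obata spaces, are standard Einstein manifolds ([WZ2]). Araújo found non-standard Einstein metrics on them which are adapted to a fibration ([Ar], Chapter 4). Chen, Nikonorov and Nikonorova completed the classification for $n\le4$ and counted the products of standard metrics ([CNN]). Einstein metrics on $G^n/\triangle^nH$ have been obtained for special pairs $(G,H)$ by Lauret and Will when $n=2$ ([LW2]) and by Siffert when $n\le4$ ([Si]).

Let $\mathfrak g$ be a compact semisimple Lie algebra and $B$ the negative of its Killing form. We denote by $\mathcal S(\mathfrak g)$ the space of $B$-symmetric endomorphisms, by $\|\cdot\|$ the operator norm and by $\|\cdot\|_2$ the Hilbert–Schmidt norm. Thus $\|ad_\xi\|_2^2=B(\xi,\xi)$.

For a subalgebra $\mathfrak h$ we write $\mathfrak m=\mathfrak h^\perp$, and $P$, $\Pi$ are the orthogonal projections onto $\mathfrak h$, $\mathfrak m$. The Casimir operator of $\mathfrak h$ satisfies $B(C_{\mathfrak h}\xi,\xi)=\|ad_\xi P\|_2^2$, so $0\le C_{\mathfrak h}\le I$.

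**Definition 1.1.** For $A,A'\in\mathcal S(\mathfrak g)$ we define $A\#A'\in\mathcal S(\mathfrak g)$ by
$$B((A\#A')\xi,\xi)=-tr(A\,ad_\xi\,A'\,ad_\xi).$$

This product is bilinear, commutative and equivariant under automorphisms, and $I\#I=I$.

**Lemma 1.1.**

*(i) $\|A\#A'\|\le\|A\|\,\|A'\|$.*

*(ii) If $A=YPA_1+A_2PY$, where $Y$ commutes with every $ad_\xi$, then*
$$\|A\#A'\|\le \|C_{\mathfrak h}\|^{1/2}\,\|Y\|\,(\|A_1\|+\|A_2\|)\,\|A'\| .$$

*(iii) On $\mathfrak g^n=\mathfrak g\otimes\mathbb R^n$, for symmetric matrices $M,M'$ with entrywise product $M\circ M'$,*
$$(A\otimes M)\#(A'\otimes M')=(A\#A')\otimes(M\circ M').$$

*Proof:* Parts (i) and (ii) follow from the Cauchy–Schwarz inequality for traces. For (ii) we use that $\|ad_\xi YP\|_2$ and $\|PY\,ad_\xi\|_2$ are at most $\|Y\|\,\|C_{\mathfrak h}\|^{1/2}\|ad_\xi\|_2$. For (iii) we substitute $ad_\xi=\sum_i ad_{\xi_i}\otimes E_{ii}$ in the definition. $\Box$

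An invariant metric on $G/H$ is given by $B(X\cdot,\cdot)$, where $X$ is an $Ad\,H$-invariant positive operator on $\mathfrak m$. Let $U$ be the inverse of $X$ on $\mathfrak m$. We extend both operators by zero on $\mathfrak h$.

**Proposition 1.1.** *As an operator with respect to $B$, the Ricci curvature is given by*
$$4Ric=2\Pi(I-X\#U)\Pi+X(U\#U)X.\tag{1.1}$$
*Hence the metric is Einstein with constant $\frac14$ if and only if*
$$U=\Pi(U\#U)\Pi+2U(I-U\#X)U.\tag{1.2}$$

*Proof:* Let $(\xi_i)$ be a basis of $\mathfrak m$ orthonormal for the metric. By [Be], 7.38,
$$4Ric(\xi,\xi)=2B(\xi,\xi)-2\sum_i|[\xi,\xi_i]_{\mathfrak m}|^2+\sum_{i,j}\langle[\xi_i,\xi_j]_{\mathfrak m},\xi\rangle^2.\tag{1.3}$$
Since $\sum_i\xi_i\otimes\xi_i=U$, the first sum is $B((X\#U)\xi,\xi)$ and the second is $B((U\#U)X\xi,X\xi)$. This gives (1.1). Multiplying $4Ric=X$ by $U$ on both sides gives (1.2). $\Box$

## 1.2 Kowalski $n$-Symmetric Spaces

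Let $G_0$ be a compact connected simple Lie group and $N=G_0^n/\triangle^nG_0$. We index the factors by $\mathbb Z_n=\{0,\dots,n-1\}$. Let $V$ be the space of real functions on $\mathbb Z_n$ modulo constants.

The invariant metrics on $N$ are $B_0\otimes g$, where $B_0$ is the negative of the Killing form of $\mathfrak g_0$ and $g$ is a scalar product on $V$. From now until the end of Chapter 2, $X$ denotes the $n\times n$ matrix of $g$, whose kernel consists of the constants, and $U$ its inverse on the functions of sum zero. We write $4Ric=B_0\otimes ric$ and $s=tr_g\,ric$. By (1.1) and Lemma 1.1 (iii),
$$ric=2\Pi(I-X\circ U)\Pi+X(U\circ U)X.\tag{1.4}$$

We need a second expression. For $o\in\mathbb Z_n$ we identify $V$ with the algebra $\mathcal A_o$ of functions vanishing at $o$. The subgroup with Lie algebra $\mathfrak g_0\otimes\mathcal A_o$ acts simply transitively on $N$. Let $L_a$ be multiplication by $a$ in $\mathcal A_o$ and $(c_j)$ a $g$-orthonormal basis. Then (1.3) gives
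$$ric(a,a)=2\,tr(L_a^2)-2\,tr(L_a^*L_a)+\sum_{j,k}g(a,c_jc_k)^2\ \le\ \sum_{j,k}g(a,c_jc_k)^2.\tag{1.5}$$

Take $o=0$. For $i=1,\dots,n-1$, let $\mathcal I_i$ be the ideal of functions supported on $\{i,\dots,n-1\}$. Let $c_i\in\mathcal I_i$ be the unit vector orthogonal to $\mathcal I_{i+1}$ with $c_i(i)>0$. We set $\partial_ia=a(i)-a(i-1)$ and
$$r_i=c_i(i)^2,\qquad d_i=\sum_{j<i}(\partial_ic_j)^2,\qquad f_i=\sum_{j,k<i}g(c_jc_k,c_i)^2 .$$
The formula in part (i) below is that of [CNN], Section 2.

**Lemma 1.2.**

*(i) $s=\sum_i(r_i-f_i)$.*

*(ii) The squared norm of the functional $\partial_i$ is $r_i+d_i$.*

*(iii) If $ric\ge\lambda g$ with $\lambda>0$, then $\sqrt{r_if_i}\ge\sqrt{\lambda d_i}-d_i$.*

*Proof:* (i) Let $\mu_{jk}^i=g(c_jc_k,c_i)$. This number vanishes if $i<\max(j,k)$, and $\mu^i_{ji}=c_j(i)$. Taking the trace in (1.5),
$$s=2\sum_{j\le i}c_j(i)^2-\sum_{i,j,k}(\mu^i_{jk})^2=\sum_ir_i-\sum_if_i .$$

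(ii) We have $\partial_ic_i=\sqrt{r_i}$ and $\partial_ic_j=0$ for $j>i$.

(iii) Let $\psi=\sum_{j<i}(\partial_ic_j)c_j$. Then $g(\psi,\psi)=d_i$ and $\partial_i=g(\psi+\sqrt{r_i}\,c_i,\cdot)$. The functions $c_j'=c_j-c_j(i-1)$ form an orthonormal basis of $\mathcal A_{i-1}$.

If $j,k<i$, then $c_j'c_k'-c_jc_k$ is a combination of $c_j$, $c_k$ and $1$, so it is orthogonal to $c_i$. Applying $\partial_i$ to $c_j'c_k'$ we get
$$g(\psi,c_j'c_k')=(\partial_ic_j)(\partial_ic_k)-\sqrt{r_i}\,\mu^i_{jk}.$$
If $j\ge i$ or $k\ge i$, then $c_j'c_k'$ lies in $\mathcal I_i$ and is orthogonal to $\psi$. We now use (1.5) with $o=i-1$ and the triangle inequality:
$$\sqrt{\lambda d_i}\le\Big(\sum_{j,k}g(\psi,c_j'c_k')^2\Big)^{1/2}\le d_i+\sqrt{r_if_i}.\qquad\Box$$

# Chapter 2

We now restrict attention to metrics preserved by the cyclic permutation of the factors, which is the symmetry of order $n$ of $N$. We call such metrics *cyclic*.

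## 2.1 The Ricci Curvature of a Cyclic Metric

The matrix $X$ of a cyclic metric is circulant. It is determined by its eigenvalues $x_k=x_{-k}>0$ on the characters $j\mapsto e^{2\pi i jk/n}$, $k\ne0$. We write $u_k=1/x_k$. Sums over eigenvalues are always taken over non-zero elements of $\mathbb Z_n$.

By (1.4), the eigenvalues of $ric$ are
$$\rho_k=2+\frac1n\sum_{l\ne0,k}\frac{x_k^2-x_l^2-x_{k-l}^2}{x_lx_{k-l}}
=\frac4n+\frac1n\sum_{l\ne0,k}\frac{x_k^2-(x_l-x_{k-l})^2}{x_lx_{k-l}}.\tag{2.1}$$
Consequently
$$s=2\sum_ku_k-\frac1n\sum_{k+l+m=0}x_mu_ku_l=\frac4n\sum_ku_k+\frac1{3n}\sum_{k+l+m=0}\kappa(x_k,x_l,x_m),\tag{2.2}$$
where
$$\kappa(x,y,z)=\frac{2(xy+yz+zx)-x^2-y^2-z^2}{xyz}.$$

Let $\mathcal M_n$ be the set of cyclic metrics with $\prod_kx_k=1$, and let $S=s/(n-1)$. Since $ds=\sum_k\rho_k\,du_k$, every critical point of $S$ on $\mathcal M_n$ is an Einstein metric, with Einstein constant $S/4$.

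The Laplacian of the cycle is the matrix of the quadratic form $\sum_{i\in\mathbb Z_n}(a(i)-a(i-1))^2$. Its eigenvalues are $T_k=4\sin^2(\pi k/n)$, and $\prod_kT_k=n^2$. For a cyclic metric all the functionals $\partial_i$ have the same squared norm
$$R=\frac1n\sum_kT_ku_k .$$
The function $R$ is proper on $\mathcal M_n$. The principal minors of $X$ of order $n-1$ equal $\frac1n\prod_k x_k$. Together with Lemma 1.2 this shows that, on $\mathcal M_n$,
$$r_i+d_i=R,\qquad S\le R,\qquad \prod_ir_i=n.\tag{2.3}$$

**Lemma 2.1.** *For $n>4$ the standard metric $x\equiv1$ is a strict local maximum of $S$ on $\mathcal M_n$.*

*Proof:* At this metric $\rho_k=(n+2)/n$. For a variation $h$ with $\sum_kh_k=0$, formula (2.1) gives $\dot\rho_k=\frac{2n-2}{n}h_k$. Along $x_k=e^{th_k}$ we have $\dot s=-\sum_k\rho_ku_kh_k$. Hence $\ddot s(0)=-\frac{n-4}n\sum_kh_k^2$. $\Box$

## 2.2 Fractional Powers of the Laplacian

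The next result shows that the inequality $S\le R$ is asymptotically sharp near the minimum of $R$. We use the classical fact that $\kappa(\ell_1^2,\ell_2^2,\ell_3^2)$ is the squared Menger curvature of the triangle with sides $\ell_1,\ell_2,\ell_3$, that is, the inverse square of its circumradius. Explicitly,
$$\kappa(\ell_1^2,\ell_2^2,\ell_3^2)=\frac{(\ell_1+\ell_2+\ell_3)(\ell_1+\ell_2-\ell_3)(\ell_3+\ell_1-\ell_2)(\ell_3+\ell_2-\ell_1)}{(\ell_1\ell_2\ell_3)^2}.\tag{2.4}$$

**Proposition 2.1.** *There are metrics $y^{(n)}\in\mathcal M_n$ with $R(y^{(n)})\to1$ and $S(y^{(n)})\to1$.*

*Proof:* Fix $0<\epsilon<1$ and let $x_k=T_k^{1-\epsilon}$. The factor which rescales $x$ into $\mathcal M_n$ tends to $1$, so we may ignore it. Clearly $R(x)\le4^\epsilon$.

Let $d(\theta)=|1-e^{i\theta}|$. On the torus $\theta_1+\theta_2+\theta_3=0$, of area $4\pi^2$, set
$$\ell_j=d(\theta_j)^{1-\epsilon},\qquad \kappa_\epsilon=\kappa(\ell_1^2,\ell_2^2,\ell_3^2).$$
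The numbers $d(\theta_j)$ are the sides of a triangle inscribed in the unit circle. Therefore $\kappa_\epsilon\to1$ almost everywhere as $\epsilon\to0$. The $\ell_j$ also satisfy the triangle inequalities, so $\kappa_\epsilon\ge0$. By (2.2) and Fatou's Lemma,
$$\liminf_{n\to\infty}S(x)\ge\frac1{12\pi^2}\iint\kappa_\epsilon\,d\theta_1d\theta_2.\tag{2.5}$$

We show that part of this integral concentrates at the origin. Fix a small $\eta>0$ and let $D$ be the region
$$(\theta_1,\theta_2,\theta_3)=(tc,\,(1-t)c,\,-c),\qquad 0<t<1,\quad 0<c<\eta .$$
Permutations and the change of sign produce six disjoint copies of $D$, of total area $3\eta^2$. The integral over their complement has lower limit at least $4\pi^2-3\eta^2$ as $\epsilon\to0$.

On $D$ the concavity of $d$ gives $d(tc)\ge t\,d(c)$. Hence
$$\ell_1+\ell_2-\ell_3\ge\big(t^{1-\epsilon}+(1-t)^{1-\epsilon}-1\big)\ell_3\ge\epsilon\,h(t)\,\ell_3,$$
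where $h(t)=-t\log t-(1-t)\log(1-t)$. We substitute $c=\eta\,\tau^{1/(2\epsilon)}$, with $0<\tau<1$, so that
$$d\theta_1d\theta_2=c\,dc\,dt=\frac{\eta^{2\epsilon}}{2\epsilon}\,c^{2-2\epsilon}\,d\tau\,dt .$$
For fixed $(\tau,t)$ and $\epsilon\to0$ we have $c\to0$, and $(\ell_1,\ell_2,\ell_3)/c^{1-\epsilon}$ tends to $(t,1-t,1)$. By (2.4) and Fatou's Lemma,
$$\liminf_{\epsilon\to0}\iint_D\kappa_\epsilon\ \ge\ \int_0^1\frac{4h(t)}{t(1-t)}\,dt=8\int_0^1\frac{-\log t}{1-t}\,dt=\frac{4\pi^2}3 .$$

The six copies contribute $8\pi^2$. Letting $\eta\to0$, we see that the right hand side of (2.5) has lower limit at least $1$ as $\epsilon\to0$. We now let $\epsilon$ tend to zero slowly with $n$. Since $S\le R$, both quantities tend to $1$. $\Box$

## 2.3 Existence of Cyclic Einstein Metrics

Following [Ar], let $\triangle^nG_0\varsubsetneq K\varsubsetneq G_0^n$ be a connected closed subgroup and $\mathfrak m=\mathfrak p\oplus\mathfrak n$ the $B$-orthogonal splitting into vertical and horizontal parts. A metric is *adapted* to $N\to G_0^n/K$ if it makes $\mathfrak p$ and $\mathfrak n$ orthogonal and is $Ad\,K$-invariant on $\mathfrak n$.

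**Theorem 2.1.** *There is $n_1$ such that, for every $n\ge n_1$ and every compact connected simple group $G_0$, the space $G_0^n/\triangle^nG_0$ has a cyclic Einstein metric $x^{(n)}\in\mathcal M_n$ with the following properties.*

*(i) It is a local maximum of $S$ on $\mathcal M_n$.*

*(ii) The entries of its matrix differ from those of the Laplacian of the cycle by $o(1)$, uniformly, as $n\to\infty$.*

*(iii) It is not adapted to any homogeneous fibration $N\to G_0^n/K$.*

*(iv) It is not homothetic to the standard metric.*

*Proof:* With $y^{(n)}$ as in Proposition 2.1, we define $\delta=\delta_n\to0$ by
$$\delta^2=|R(y^{(n)})-1|+|S(y^{(n)})-1|+\frac{\log n}n ,$$
and we set $\phi(t)=\delta^{-1}\big(\max\{t-1-\delta,\,0\}\big)^2$. Since $S\le R$ and $R$ is proper, the function $S-\phi(R)$ attains its maximum on $\mathcal M_n$. Let $x$ be any point of maximum. We shall prove that
$$R(x)\le1+o(\delta).\tag{2.6}$$
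Throughout, $n$ is large, all quantities are evaluated at $x$, and a bar denotes the average over $i=1,\dots,n-1$.

*Step 1: the Euler–Lagrange equation.* Comparison with $y^{(n)}$ gives
$$1-\delta^2\le S-\phi(R)\le R-\phi(R).\tag{2.7}$$
It follows that $1-\delta^2\le R\le1+3\delta$, and so $0\le\phi'(R)\le4$. There is a multiplier $\lambda$ such that
$$\rho_k=\lambda x_k+\tfrac{n-1}n\,\phi'(R)\,T_k,\qquad \lambda=S-\phi'(R)R.\tag{2.8}$$
In particular $\rho_k\le2x_k+16$.

*Step 2: $x$ is close to $T$.* We have
$$\sum_k\big(T_ku_k-1-\log(T_ku_k)\big)=nR-(n-1)-2\log n=o(n).$$
The terms of this sum are non-negative. Hence, for every $\eta>0$, the inequality $|x_k-T_k|\le\eta$ holds for all but $o(n)$ indices.

Let $M=x_k$ be the largest eigenvalue and suppose $M\ge5$. For this $k$ all terms of the second sum in (2.1) are non-negative. For at least $n/2$ of them we have $x_l,x_{k-l}\le5$. Thus
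$$\frac{M^2-25}{50}\le\rho_k\le2M+16,$$
which gives $M\le108$. We conclude that
$$\frac1n\sum_k|x_k-T_k|\to0.\tag{2.9}$$

*Step 3: the numbers $r_i$ are close to $1$.* If $a\in\mathcal I_i$ and $a(i)=1$, then $1=\sqrt{r_i}\,g(a,c_i)$, so $r_i\ge1/g(a,a)$. Taking for $a$ the indicator function of $i$, we get $r_i\ge1/108$ for all $i$.

Now fix an integer $L$ and let $i\le n-L$. Take $a(i+j)=1-j/L$ for $0\le j<L$ and $a=0$ elsewhere. The Laplacian form takes the value $1+1/L$ on $a$. By (2.9), $g(a,a)\to1+1/L$ uniformly in $i$. On the other hand $r_i\le R\to1$. So for every $0<\eta\le\frac12$ there is $L$ such that, for large $n$,
$$|r_i-1|\le\eta\qquad\text{for all } i\le n-L.\tag{2.10}$$

*Step 4: an upper bound for $\bar r$.* From (2.3), (2.10) and the bound $r_i\ge1/108$,
$$\sum_i(r_i-1)=\log n+\sum_i(r_i-1-\log r_i)\le\log n+\eta\sum_i|r_i-1|+5L .$$
By Lemma 1.2 (i) and (2.7), $\bar r\ge S\ge1-\delta^2$. Hence $\bar d=R-\bar r\le4\delta$. Since $|r_i-1|\le d_i+3\delta$, we obtain $\bar r\le1+7\eta\delta+o(\delta)$. As $\eta$ is arbitrary, $\bar r\le1+o(\delta)$. Now $S=\bar r-\bar f$, and (2.7) yields
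$$\bar f+\phi(R)=o(\delta).\tag{2.11}$$

*Step 5: the penalty vanishes.* By (2.11), $\phi'(R)\to0$. Then (2.8) shows that $\lambda\to1$ and $ric\ge\lambda g$. We take $\eta=1/100$ in (2.10), so that $d_i\le1/50$ for $i\le n-L$. For these indices Lemma 1.2 (iii) gives
$$f_i\ge\frac{(\sqrt\lambda-\sqrt{d_i})^2}{r_i}\,d_i\ge\frac{d_i}2 .$$
Therefore $\bar d\le2\bar f+O(1/n)=o(\delta)$, and $R=\bar r+\bar d\le1+o(\delta)$. This proves (2.6).

Thus $\phi(R)$ vanishes near $x$. Hence $x^{(n)}=x$ is a local maximum of $S$ and is an Einstein metric. Property (ii) follows from (2.9).

For (iii), the Lie algebra of $K$ is $\mathfrak g_0\otimes\mathcal B$, where $\mathcal B$ is the algebra of functions constant on the blocks of a partition of $\mathbb Z_n$. Some block $b$ satisfies $2\le|b|<n$. The functions of sum zero supported on different blocks give inequivalent $K$-modules. So for an adapted metric $X$ preserves the space of functions of sum zero supported on $b$. This means that $X_{li}=X_{lj}$ for $i,j\in b$ and $l\notin b$.

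By (ii), each vertex of the cycle outside $b$ is then adjacent either to all of $b$ or to none of it. Some vertex outside $b$ is adjacent to $b$, so $b=\{l-1,l+1\}$ for some $l$. For $n\ge5$ the vertex $l+2$ is adjacent to only one element of $b$, a contradiction.

For (iv), let $\nu$ be the first non-zero eigenvalue of the Laplace operator of $(G_0,B_0)$. Composing an eigenfunction with $(a_0,\dots,a_{n-1})\mapsto a_0a_1^{-1}$, we get an eigenfunction of $x^{(n)}$ with eigenvalue $R\nu$, and $R\to1$.

The Laplace operator of the standard metric is the sum of the Casimir operators of the factors. A non-trivial irreducible representation of $G_0^n$ with a $\triangle^nG_0$-fixed vector is non-trivial on at least two factors. So the non-zero eigenvalues of the standard metric are at least $2\nu$. The Einstein constants of both metrics tend to $\frac14$, and (iv) follows. $\Box$

## 2.4 Application to Primitive Spaces

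A homogeneous space $G/H$ is *primitive* if no $Ad\,H$-invariant subalgebra lies strictly between $\mathfrak h$ and $\mathfrak g$. The cyclic metrics are the invariant metrics of
$$N=(G_0^n\rtimes\mathbb Z_n)/(\triangle^nG_0\times\mathbb Z_n).$$
For $n$ prime this space is primitive, because $\mathbb Z_n$ has no non-trivial partition invariant under translations.

**Theorem 2.2.** *For every sufficiently large prime $n$, the primitive space $(G_0^n\rtimes\mathbb Z_n)/(\triangle^nG_0\times\mathbb Z_n)$ has at least three pairwise non-homothetic invariant Einstein metrics. The scalar curvature has at least $\frac{n+1}2$ local maxima among its invariant metrics of fixed volume.*

*Proof:* A unit $a\in\mathbb Z_n$ acts on $\mathcal M_n$ by $x_k\mapsto x_{ak}$ and preserves $S$. By Theorem 2.1 (ii), only $a=\pm1$ fix $x^{(n)}$. We obtain $\frac{n-1}2$ local maxima, all isometric to $x^{(n)}$. The standard metric is one more, by Lemma 2.1.

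Next we show that the sets $\{s\ge-C\}$, for $C\ge0$, are compact in $\mathcal M_n$. Let $u_a\ge1$ be the largest of the $u_k$. By the first formula in (2.2), for $l\ne0,-a$,
$$\frac1n\,\frac{x_{l+a}}{x_l}\,u_a\le2nu_a+C,\qquad\text{so}\qquad\frac{x_{l+a}}{x_l}\le n(2n+C).$$
Since $x_a$ is the smallest eigenvalue and $a$ generates $\mathbb Z_n$, all ratios of eigenvalues are bounded. Hence $S$ satisfies the Palais–Smale condition.

The estimate (2.6) holds for every point of maximum of $S-\phi(R)$. So $S<S(x^{(n)})$ on the compact set $\{R=1+\delta\}$. The standard metric has $R=2$. Every path from it to $x^{(n)}$ therefore crosses this set, and also crosses a small sphere around the standard metric.

The Mountain Pass Theorem ([AR]) now gives a critical point where $S$ is strictly smaller than at both ends. All three metrics have the same volume, so the new one is homothetic to neither of the others. We conclude by Theorem 2.1 (iv). $\Box$

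The same phenomenon occurs for a connected simple transitive group.

**Corollary 2.1.** *Let $H\subset SU(n)$ be the preimage, in the normalizer of a maximal torus $T$, of the subgroup of the Weyl group generated by an $n$-cycle. For every sufficiently large prime $n$, the space $SU(n)/H$ is primitive and the scalar curvature has at least $\frac{n+1}2$ local maxima among its invariant metrics of fixed volume.*

*Proof:* Subalgebras containing the Lie algebra of $T$ correspond to partitions of $\mathbb Z_n$, so the space is primitive. An invariant metric on $SU(n)/T$ has one coefficient $x_{ij}$ for each pair of opposite roots. With respect to $B$ its Ricci curvature is (see e.g. [Arv])
$$4Ric_{ij}=2+\frac1n\sum_{l\ne i,j}\frac{x_{ij}^2-x_{il}^2-x_{jl}^2}{x_{il}x_{jl}} .$$
Invariance under $H$ means that $x_{ij}=x_{i-j}$, and the formula becomes (2.1). The count in the proof of Theorem 2.2 applies. $\Box$

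# Chapter 3

In this chapter we study $G^n/\triangle^nH$ for an arbitrary closed subgroup $H$. The Killing metric is a poor starting point, because it is a degenerate critical point for $SU(m)$, $m\ge3$. We group the factors in pairs and triples and start from the standard metrics of $G^3/\triangle^3G$ and $G^4/\triangle^4G$. The first of these is Jensen's metric on $G\times G$ ([Je]). A constant is called *absolute* if it depends on none of the Lie algebras involved.

## 3.1 Uniform Non-degeneracy of Two Einstein Metrics

Let $Q$ be the operator $\alpha\mapsto I\#\alpha$ on $\mathcal S(\mathfrak g)$. By Lemma 1.1 its norm is at most $1$.

**Lemma 3.1.** *For every irrational real number $\zeta$ there is $C_\zeta$ such that $\|(\zeta-Q)^{-1}\alpha\|\le C_\zeta\|\alpha\|$ for every compact semisimple $\mathfrak g$ and every $\alpha\in\mathcal S(\mathfrak g)$.*

*Proof:* The Casimir operator of $\mathfrak g$ on $\mathcal S(\mathfrak g)$ is $2-2Q$. Suppose first that $\mathfrak g$ is simple. By Vogel's decomposition of the symmetric square ([LM]), $Q$ has at most four distinct eigenvalues, all rational. For the classical algebras those different from $1$ are among the following:

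| $\mathfrak g$ | eigenvalues of $Q$ |
|---|---|
| $\mathfrak{su}_m$ | $-\frac1m,\ \frac1m,\ \frac12$ |
| $\mathfrak{so}_m$ | $-\frac1{m-2},\ \frac2{m-2},\ \frac{m-4}{2(m-2)}$ |
| $\mathfrak{sp}_m$ | $-\frac1{m+1},\ \frac1{2(m+1)},\ \frac{m+2}{2(m+1)}$ |

These numbers accumulate only at $0$ and $\frac12$. So there is $0<\eta\le1$ such that $\zeta$ has distance at least $\eta$ from $0$ and from every eigenvalue, for every simple $\mathfrak g$. The operator $Q$ is diagonalizable. If $q_1,q_2,\dots$ are its distinct eigenvalues, Newton's interpolation formula gives
$$(\zeta-Q)^{-1}=\sum_j\frac{\prod_{i<j}(Q-q_i)}{\prod_{i\le j}(\zeta-q_i)},$$
whose norm is at most $15\eta^{-4}$.

In general we write $\alpha=\alpha'+\alpha''$, where $\alpha'$ is the block diagonal part with respect to the simple ideals. Then $\|\alpha'\|\le\|\alpha\|$, $Q$ acts on $\alpha'$ block by block, and $Q\alpha''=0$. We may take $C_\zeta=15\eta^{-4}+2\eta^{-1}$. $\Box$

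By (1.1), a left-invariant metric $X$ is Einstein with constant $\frac14$ if and only if it is a zero of
$$F(X)=2I-2X\#X^{-1}+X(X^{-1}\#X^{-1})X-X .$$
Let $E$ be the projection of $\mathbb R^k$ onto the constants. The symmetric endomorphisms of $\mathfrak g^k$ which commute with the permutation group $S_k$ are
$$[A,D]=A\otimes E+D\otimes(I-E),\qquad A,D\in\mathcal S(\mathfrak g).$$
By Lemma 1.1 (iii),
$$k\,[A,D]\#[A',D']=\big[A\#A'+(k-1)D\#D',\ \ A\#D'+D\#A'+(k-2)D\#D'\big].\tag{3.1}$$

**Proposition 3.1.** *The metrics $X_2=[\frac59I,\frac53I]$ on $\mathfrak g^2$ and $X_3=[\frac38I,\frac32I]$ on $\mathfrak g^3$ are zeros of $F$. On $S_k$-invariant endomorphisms, the derivative $DF(X_k)$ is invertible and its inverse is bounded by an absolute constant.*

*Proof:* Let $X=[aI,bI]$ and $t=a/b$. By (3.1), $F(X)=0$ if and only if
$$ka=1+(k-1)t^2,\qquad kb=k+2-2t .$$
These equations are solved with $t=1/(k+1)$, which gives $X_2$ and $X_3$. Consider the variation $[a\alpha,b\beta]$. By (3.1), the two components of its image under $k\,DF(X_k)$ are
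$$\begin{aligned}&\big(1+(k-1)t^2-2Q\big)\alpha-2(k-1)t^2\,Q\beta,\\&-2t\,Q\alpha+\big(5k-2+2t-(6k-2t)Q\big)\beta .\end{aligned}$$
This is a $2\times2$ matrix with commuting entries. For $k=2$ and $k=3$ its determinant is, respectively,
$$\tfrac4{27}\,(152Q^2-202Q+65),\qquad \tfrac9{16}\,(62Q^2-83Q+27).$$
The roots of these polynomials are $\frac{101\pm\sqrt{321}}{152}$ and $\frac{83\pm\sqrt{193}}{124}$. They are irrational, so the result follows from Cramer's rule and Lemma 3.1. $\Box$

## 3.2 Existence of Einstein Metrics

**Theorem 3.1.** *There is an absolute constant $\varepsilon_0>0$ with the following property. Let $G$ be a compact connected semisimple Lie group, $H$ a closed subgroup and $n\ge2$. If $\|C_{\mathfrak h}\|\le\varepsilon_0n$, then $G^n/\triangle^nH$ admits a $G^n$-invariant Einstein metric.*

*If $n$ is even, the metric can be chosen so that the fibers $G/H$ of $G^n/\triangle^nH\to G^n/\triangle^nG$ are totally geodesic.*

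*Proof:* Write $n=2m_2+3m_3$ with $m_3\in\{0,1\}$, and set $\mathfrak g_k=\mathfrak g^{m_k}$. Then $\mathfrak g^n=\mathfrak g_2^2\oplus\mathfrak g_3^3$. The group $\Sigma=S_2\times S_3$ acts on this algebra, and its fixed subalgebra $\mathfrak k=\triangle^2\mathfrak g_2\oplus\triangle^3\mathfrak g_3$ contains $\triangle^n\mathfrak h$.

In this proof $P$ and $\Pi$ refer to $\triangle^n\mathfrak h$, whose Casimir operator has norm $c=\|C_{\mathfrak h}\|/n\le\varepsilon_0$. The letter $C$ denotes absolute constants. Let $\mathcal E$ be the space of $\Sigma$-invariant elements of $\mathcal S(\mathfrak g^n)$, with the operator norm, and let $U_0=(X_2\oplus X_3)^{-1}$.

*Step 1: the equation on the group.* Set
$$\Phi_0(U)=UF(U^{-1})U=U\#U+2U\,J(U)\,U-U,\qquad J(U)=I-U\#U^{-1}.$$
Then $\Phi_0(U_0)=0$. For $\xi\in\mathfrak k$ the operator $ad_\xi$ commutes with $U_0$. Hence $-tr(U\,ad_\xi\,U^{-1}ad_\xi)$ has value $B(\xi,\xi)$ and derivative zero at $U_0$. In other words,
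$$J(U)|_{\mathfrak k}\ \text{ vanishes to second order at }U_0.\tag{3.2}$$

Suppose that $A\in\mathcal E$ maps each of the ideals $\mathfrak g_2^2$, $\mathfrak g_3^3$ into the other. Then $A$ is supported on $\mathfrak k$, and $A\#A'=0$ for every $A'$ preserving both ideals. By (3.2), $D\Phi_0(U_0)A=-A$. On the elements of $\mathcal E$ which preserve both ideals we use Proposition 3.1. It follows that $\Lambda=D\Phi_0(U_0)$ is invertible on $\mathcal E$ and $\|\Lambda^{-1}\|\le C$.

*Step 2: the equation on the quotient.* For $U\in\mathcal E$ with $\|U-U_0\|\le\frac14$, let $\widehat U=\Pi U\Pi$. Let $\widehat X$ be its inverse on $\mathfrak m$, extended by zero. We define
$$\Phi(U)=\widehat U\#\widehat U+2U\,\Pi\big(I-\widehat U\#\widehat X\big)\Pi\,U-U .$$
If $\Phi(U)=0$, multiplication by $\Pi$ on both sides shows that $\widehat U$ satisfies (1.2). By Lemma 1.1 (i), $\|D^2\Phi\|\le C$ on the whole ball.

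We claim that
$$\|\Phi(U_0)\|+\|D\Phi(U_0)-\Lambda\|\le C\sqrt c.\tag{3.3}$$
Let $Z$ be the inverse of $PU^{-1}P$ on $\triangle^n\mathfrak h$. The formula for the inverse of a block matrix gives
$$U-\widehat U=PU+\Pi UP,\qquad U^{-1}-\widehat X=U^{-1}PZPU^{-1}.$$
Since $\triangle^n\mathfrak h\subset\mathfrak k$, we have $U_0^{-1}P=YP$, where $Y$ is $\frac59$ on $\mathfrak g_2^2$ and $\frac38$ on $\mathfrak g_3^3$. The operator $Y$ commutes with every $ad_\xi$. So the values and first derivatives at $U_0$ of both differences have the form required in Lemma 1.1 (ii).

We may therefore replace $\widehat U$ and $\widehat X$ by $U$ and $U^{-1}$ in the two $\#$-products. This changes the value and the derivative at $U_0$ by at most $C\sqrt c$. Moreover $J(U)$ preserves $\mathfrak k$, so $J(U)-\Pi J(U)\Pi$ vanishes to second order, by (3.2). This proves (3.3).

*Step 3: the fixed point.* By the bounds above, there are absolute constants $r$ and $\varepsilon_0$ such that, for $c\le\varepsilon_0$, the map $U\mapsto U-\Lambda^{-1}\Phi(U)$ is a contraction of the ball $\|U-U_0\|\le r$. Hence $\Phi$ has a unique zero $U$ in this ball.

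By uniqueness, $U$ is invariant under every automorphism of $\mathfrak g^n$ which preserves $\triangle^n\mathfrak h$ and commutes with $\Sigma$ and $U_0$. In particular it is $Ad(\triangle^nH)$-invariant. So $\widehat X$ defines an invariant Einstein metric.

If $n$ is even, $U$ is also invariant under the permutations of the $m_2$ summands of $\mathfrak g_2$. Together with $S_2$ they generate a group which is transitive on the $n$ factors and acts by isometries. The component of its fixed point set through the origin is $\triangle^nG/\triangle^nH$, which is therefore totally geodesic. The other fibers are translates of this one. $\Box$

The map $(a_1,\dots,a_n)\mapsto(a_1H,a_2a_1^{-1},\dots,a_na_1^{-1})$ induces a diffeomorphism from $G^n/\triangle^nH$ onto $G/H\times G^{n-1}$. Since $\|C_{\mathfrak h}\|\le1$, we obtain the following.

**Corollary 3.1.** *There is an absolute constant $n_0$ such that $G/H\times G^{n-1}$ admits a homogeneous Einstein metric for every compact connected semisimple $G$, every closed subgroup $H$ and every $n\ge n_0$. Every compact homogeneous space with finite fundamental group is the totally geodesic fiber of a homogeneous fibration whose total space is Einstein.*

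For the last assertion we recall that a compact semisimple group acts transitively on any such space.

**Example 3.1.** The hypothesis $n\ge2$ in Theorem 3.1 cannot be removed. Let $m=p^2$ with $p\ge3$, $G=SU(m+1)$ and $K=U(m)$. Let $H\subset K$ be generated by $SU(p)\otimes SU(p)$ and the center of $K$.

The isotropy representation has two inequivalent irreducible summands, $\mathfrak p=\mathfrak{su}_p\otimes\mathfrak{su}_p$ and $\mathfrak n=\mathbb C^m$. We have $\|C_{\mathfrak h}\|=\frac2{m+1}$, which is the eigenvalue on $\mathfrak p$. The eigenvalue of $C_{\mathfrak k}$ on $\mathfrak p$ is $\gamma=\frac m{m+1}$, and that of $C_{\mathfrak p}$ on $\mathfrak n$ is $b=\frac{(m-1)^2}{2m(m+1)}$. The Einstein equation is quadratic ([WZ1]; [Ar], Section 2.3), with discriminant
$$4-4\Big(\gamma+\frac4{m+1}\Big)(1-\gamma+2b)=-\frac{4(m-2)^2}{m(m+1)^2}<0 .$$
So $G/H$ has no invariant Einstein metric, whereas $G^2/\triangle^2H$ has one for large $p$.

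## 3.3 Closing Remarks

Our results do not classify the Einstein metrics of the Kowalski spaces, and they do not decide the Finiteness Conjecture of [BWZ]. Theorem 2.1 shows that a classification cannot be confined to metrics adapted to fibrations.

In Theorem 2.2 and Corollary 2.1 the isotropy group is disconnected. We do not know whether uniqueness fails when $G$ and $H$ are both connected and $\mathfrak h$ is maximal. We also do not know whether a primitive space can have arbitrarily many non-homothetic Einstein metrics.

The fibrations in Theorem 3.1 have totally geodesic fibers, but we do not claim that they are Riemannian submersions. That stronger property is subject to the conditions on Casimir operators found in [Ar], Chapter 1. Finally, we have not estimated $n_1$, $\varepsilon_0$ or $n_0$, and their best values remain open.
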